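\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\setlist[enumerate]{leftmargin=*,label=(\alph*)}

\title{Odd-dimensional modular tensor categories of rank less than 81}
\author{Claude}
\date{Autonomous unpublished manuscript}

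\begin{document}

\begin{abstract}
We prove that every odd-dimensional modular tensor category of rank less than $81$ is solvable. Such a category is either pointed or a gauging of a pointed category by a group of order $3$, $5$ or $7$. The non-pointed ones have exactly ten possible lists of dimensions, in ranks $17$, $25$, $35$, $41$, $49$, $51$, $65$, $73$ and $75$. The classification was previously known up to rank $25$. Our main tool is an analogue of Brauer's second main theorem for the blocks of the Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

A modular tensor category (MTC) has odd Frobenius-Perron dimension exactly when the unit is its only self-dual simple object \cite{HR,NS1}. Bruillard and Rowell \cite{BR} showed that odd-dimensional MTCs of rank at most $11$ are pointed. Czenky and Plavnik \cite{CP} extended this to rank $15$. They also proved that in ranks $17$ to $23$, apart from one possibility in rank $17$, such a category is pointed or \emph{perfect}, meaning that the unit is its only invertible object. They conjectured that a non-trivial odd-dimensional MTC is never perfect or, equivalently, that all odd-dimensional MTCs are solvable \cite[Conjectures 1.1 and 1.2]{CP}.

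The perfect case was later excluded below rank $25$ by computer \cite{CGP,ABPP}, and in rank $25$ by Dong and Palcoux \cite{DP}. The exceptional categories of rank $17$ were detected in \cite{ABPP} and constructed in \cite{GPR}. This completed the classification up to rank $25$. Czenky, Gvozdjak and Plavnik \cite{CGP} have partial results up to rank $73$. These leave the perfect case open in every odd rank from $27$ on, as well as non-perfect cases in fourteen ranks, the first being $33$.

We settle all of these cases.

\begin{theorem}\label{main}
Let $\cC$ be an odd-dimensional MTC of rank less than $81$. Then $\cC$ is solvable. More precisely, either $\cC$ is pointed, or it is a $\Z_p$-gauging of a pointed MTC $\cC_0$ as in one of the rows below. Every row occurs.
\[
\begin{array}{c|c|c|c|l}
\operatorname{rank}(\cC)&\dim(\cC)&p&\dim(\cC_0)&\text{dimensions, with multiplicities as exponents}\\ \hline
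17&225&3&25&1^3,\ 3^8,\ 5^6\\
25&441&3&49&1^3,\ 3^{16},\ 7^6\\
35&243&3&27&1^9,\ 3^{26}\\
41&2025&5&81&1^5,\ 5^{16},\ 9^{20}\\
49&1089&3&121&1^3,\ 3^{40},\ 11^6\\
49&3025&5&121&1^5,\ 5^{24},\ 11^{20}\\
51&675&3&75&1^9,\ 3^{24},\ 5^{18}\\
65&1521&3&169&1^3,\ 3^{56},\ 13^6\\
73&8281&7&169&1^7,\ 7^{24},\ 13^{42}\\
75&1323&3&147&1^9,\ 3^{48},\ 7^{18}
\end{array}
\]
\end{theorem}

Thus both conjectures of \cite{CP} hold below rank $81$. We do not prove them in general, and we do not count the equivalence classes within a row. The examples come from known constructions, see \cite{CGP,GPR}; what is new is that there are no others. The proof uses no computer and does not rely on the earlier classifications by rank.

The starting point is Theorem~\ref{blocks}, which holds in every rank: each $\ell$-block of the Grothendieck ring spans a subrepresentation for the $\ell$-part of the congruence representation. The statement is modelled on Brauer's second main theorem. Its proof is an $\ell$-adic form of the argument that Kashina, Sommerh\"auser and Zhu \cite{KSZ} used for Cauchy's theorem. We combine it with the integrality and orthogonality of the columns of the $S$-matrix, in the spirit of \cite[Lemma 9.3]{ENO2} and \cite{DP}. Galois orbits of twists were used to bound ranks in \cite{ABPP}, and de-equivariantization was applied to this problem in \cite{CGP}.

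Section~\ref{sec:prelim} fixes notation and recalls the results we need. In Section~\ref{sec:blocks} we prove the theorem on blocks and count twists. Section~\ref{sec:small} limits the number of simple objects of very large dimension in a perfect category. In Section~\ref{sec:perfect} we deduce lower bounds for the rank of perfect categories, and in Section~\ref{sec:app} we prove Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$ and follow the terminology of \cite{EGNO}. Throughout, $\cC$ is an odd-dimensional MTC of rank $r$ and dimension $D$, and $\cG(\cC)$ is its group of invertible objects. Simple objects are taken up to isomorphism. We write $\zeta_n=e^{2\pi i/n}$.

\subsection{Dimensions}
The dimension $d_X$ of a simple object $X$ is an odd positive integer, and its \emph{codegree} $c_X=D/d_X^2$ is an integer \cite[Theorem 2.11]{ENO2}. Let $q$ be the square-free part of $D$. Each $c_X$ is $q$ times an odd square, and $r\equiv D\equiv q \pmod 8$. Since $\sum_X1/c_X=1$, for every number $M$ we have
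\begin{equation}\label{egypt}
r=M+\sum_X\Big(1-\frac M{c_X}\Big).
\end{equation}
The group $\cG(\cC_\ad)$ generates a Tannakian subcategory. If this group is trivial, then $\cC\simeq\cC_\pt\boxtimes\cC_\ad$, with $\cC_\ad$ modular and perfect \cite[Sections 2 and 5]{CP}.

A fusion category whose dimension is an integer with at most two prime divisors is solvable, and a non-trivial solvable braided category is not perfect \cite[Theorem 1.6, Proposition 4.5]{ENO2}. An integral MTC with a simple object of prime power dimension greater than $1$ has a non-trivial symmetric subcategory \cite[Corollary 7.2]{ENO2}. By the Feit-Thompson theorem, a perfect odd-dimensional MTC has no such subcategory \cite[Proposition 4.1]{CP}. This gives the following.

\begin{lemma}\label{known}
If $\cC$ is non-trivial and perfect, then $D$ has at least three prime divisors, and $d_X$ has at least two for every simple $X\ne\one$. In particular $d_X\ge15$.
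\end{lemma}

\subsection{The congruence representation}
Let $s_{X,Y}$ be the trace of the double braiding of $X^*$ and $Y$, and let $T$ be the diagonal matrix of the twists $\theta_X$. The order $N$ of $T$ has the same prime divisors as $D$ \cite{NS1}. The characters of the Grothendieck ring are the maps $\chi_X(Y)=s_{X,Y}/d_X\in\Z[\zeta_N]$. We regard them as vectors in the Hermitian space $V$ with orthonormal basis $\{e_Y\}$ indexed by the simple objects. They are pairwise orthogonal and $\|\chi_X\|^2=c_X$. In particular
\begin{equation}\label{orth}
\sum_Yd_Y\chi_X(Y)=0\qquad(X\ne\one).
\end{equation}

Put
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad \fu=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad \fh_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},
\]
and let $\tau=\sum_Xd_X^2\theta_X$. In an integral MTC, $\tau^2/D$ is a fourth root of unity \cite[Section 6]{DLN}. As $N$ is odd, $\tau^2=\pm D$, and $\tau=\pm\sqrt D$ if $q=1$. Hence $\fs\mapsto S/\tau$, $\ft\mapsto T$ is a unitary representation of $\SL(\Z)$ on $V$, with $\fs e_X=(d_X/\tau)\chi_X$. By \cite[Theorem II]{DLN} it factors through
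\[
G=\SL(\Z/N)=\prod_{\ell\mid N}G_\ell,\qquad G_\ell=\SL(\Z/N_\ell),
\]
where $N_\ell$ is the $\ell$-part of $N$. A subscript $\ell$ denotes the component in $G_\ell$. Thus $\ft_\ell$ multiplies $e_X$ by the $\ell$-part of $\theta_X$.

The group $\Gamma=(\Z/N)^\times$ acts on $\Q(\zeta_N)$ by $\sigma_a(\zeta_N)=\zeta_N^a$. By the same theorem it also permutes the simple objects, preserving dimensions, in such a way that $\sigma_{-1}X=X^*$ and
\[
\chi_{\sigma_aX}(Y)=\chi_X(\sigma_aY)=\sigma_a(\chi_X(Y)),\qquad \theta_{\sigma_aX}=\theta_X^{a^2},\qquad \fh_ae_X=\Big(\frac aq\Big)e_{\sigma_a^{-1}X}.
\]
Here $(\frac aq)=\sigma_a(\tau)/\tau$ is the Jacobi symbol. By an \emph{orbit} we mean an orbit of $\Gamma$, unless another group is named.

Every non-trivial twist is shared by pairs $X\ne X^*$. So if $\ell^k$ divides the order of $\theta_X$, with $k\ge1$, then $|\Gamma X|\ge\ell^{k-1}(\ell-1)$. The relation $STS=\tau T^{-1}ST^{-1}$ and its Galois conjugates give
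\begin{equation}\label{twist}
\sum_Y\theta_Y^nd_Y\chi_X(Y)=\sigma_n(\tau)\,\theta_X^{-1/n}\qquad(n\in\Gamma).
\end{equation}
On an orbit $O$, the function $\chi_X$ runs evenly through the conjugates of an algebraic integer, so its sum over $O$ lies in $\Z$. If $O$ lies in the support of $\chi_X$, the inequality of arithmetic and geometric means and Cauchy-Schwarz give
\begin{equation}\label{amgm}
|O|\le\sum_{Y\in O}|\chi_X(Y)|\le\sum_{Y\in O}|\chi_X(Y)|^2 .
\end{equation}

The kernel of $G_\ell\to\SL(\F_\ell)$ is generated by $\ft_\ell^\ell$, $\fu_\ell^\ell$ and the $\fh_a\in G_\ell$ with $a\equiv1\pmod\ell$. The identity
\begin{equation}\label{iwahori}
\ft^b\fu^c=\fu^{c/a}\,\fh_a\,\ft^{b/a},\qquad a=1+bc,
\end{equation}
shows that these $\fh_a$ lie in $\langle\ft_\ell,\fu_\ell^\ell\rangle$, and that the kernel is the normal closure of $\ft_\ell^\ell$.

\subsection{Gauging}\label{sec:gauge}
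Let $\Rep(H)\subseteq\cC$ be Tannakian. The de-equivariantization $\cC_H$ is a faithfully graded braided $H$-crossed category. Its trivial component $\cC_0$ is an MTC of dimension $D/|H|^2$, and $\cC$ is called an \emph{$H$-gauging} of $\cC_0$ \cite{DGNO,CGPW}. The number $f(h)$ of simple objects of $\cC_H$ of degree $h$ equals the number of simple objects of $\cC_0$ fixed by $h$ \cite{JMNR}. Their dimensions are odd integers, so
\begin{equation}\label{fmod}
f(h)\equiv D\pmod 8 .
\end{equation}

Suppose that $H$ is abelian. Then each simple object $X$ of $\cC$ has a degree $h\in H$, and $\theta_{a\otimes X}=a(h)\theta_X$ for $a\in\widehat H\subseteq\cG(\cC)$. Therefore \emph{every $\widehat H$-orbit of simple objects of degree $h$ has size divisible by the order of $h$}.

\begin{lemma}\label{prime}
Let $\cC$ be a $\Z_p$-gauging of $\cC_0$, with $p$ prime. Suppose that $\cC_0$ has rank $r_0$ and that $\Z_p$ fixes $f$ of its simple objects. Then
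\[
r=p^2f+\frac{r_0-f}p .
\]
If $f\le7$, then $q=f$, and every simple object of $\cC$ of non-trivial degree has codegree $p^2f$.
\end{lemma}

\begin{proof}
The group $\widehat H$, for $H=\Z_p$, acts freely on the simple objects of non-trivial degree. So each of the $(p-1)f$ simple objects of $\cC_H$ of non-trivial degree yields $p$ simple objects of $\cC$ of the same dimension. So does each fixed simple object of $\cC_0$, and each free $H$-orbit yields one simple object. This gives the rank.

Let $X$ have non-trivial degree. The $p$ characters $\chi_{a\otimes X}$ are orthogonal, so the sum of $|\chi_X(Y)|^2$ over the $Y$ of trivial degree is $c_X/p$. As $\chi_X(a)$ is a root of unity different from $1$ for $a\ne1$, the function $|\chi_X|$ is constant on $\widehat H$-orbits and vanishes on the fixed objects. Hence $p^2$ divides $c_X$.

The $f$ simple objects in a non-trivial component of $\cC_H$ thus give $f$ integers $c_X/p^2\ge q$ whose reciprocals add up to $1$. So $q\le f$. If $f\le 7$, then \eqref{fmod} forces $q=f$, and all these integers equal $f$.
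\end{proof}

\section{Results on blocks and twists}\label{sec:blocks}

Let $\ell$ be a prime divisor of $N$, and fix an embedding $\overline\Q\subset\overline\Q_\ell$. Two simple objects $X,X'$ lie in the same \emph{$\ell$-block} if $\chi_X$ and $\chi_{X'}$ are congruent modulo the maximal ideal.

\begin{theorem}\label{blocks}
For every $\ell$-block $B$, the span of $\{e_X:X\in B\}$ is stable under $G_\ell$.
\end{theorem}

\begin{proof}
Multiplication by an object $M$ acts on $V$ as $L_M=\sum_X\chi_X(M)E_X$, where $E_X$ is the orthogonal projection onto the line through $\fs^{-1}e_X$.

Let $Y,W$ be simple objects such that $\ell$ divides the order of $\theta_Y/\theta_W$. The object $Y\otimes W^*$ underlies a simple object of $\mathcal Z(\cC)\simeq\cC\boxtimes\cC^{\mathrm{rev}}$ with twist $\theta_Y/\theta_W$. For $m\ge1$, Ng and Schauenburg \cite[Section 2]{NS2} define a rotation operator $R$ on $\operatorname{Hom}(Y\otimes W^*,M^{\otimes m})$, whose $m$-th power is the inverse of this twist. The traces of the powers of $R$ are generalized Frobenius-Schur indicators. They are integral combinations of matrix entries of the modular representation of $\mathcal Z(\cC)$, and so lie in $\Q(\zeta_N)$ \cite[Section 5]{NS2}. Hence the characteristic polynomial of $R$ is defined over $\Q(\zeta_N)$.

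Take $m=\ell^k$ with $k$ large. Every eigenvalue of $R$ is a root of unity of order divisible by $\ell^{k+1}$, so its degree over $\Q(\zeta_N)$ is divisible by $\ell^{k+1}/N_\ell$. The same is then true of the dimension of the space on which $R$ acts. This dimension is the $(Y,W)$ entry of $L_M^{\ell^k}$, which therefore tends to $0$ in $\overline\Q_\ell$ as $k\to\infty$.

Let $k=j!$ and $j\to\infty$. For an algebraic integer $\lambda$, the powers $\lambda^{\ell^k}$ converge to the Teichm\"uller representative $[\lambda]$ of the residue of $\lambda$. It follows that $\sum_X[\chi_X(M)]E_X$ commutes with $\ft_\ell$, for every $M$.

The functions $X\mapsto[\chi_X(M)]$ are constant on blocks and separate them. So $\sum_{X\in B}E_X$ is a polynomial in these matrices, and it commutes with $\ft_\ell$. It equals $\fs^{-1}\Pi\fs$, where $\Pi$ is the projection onto the span in the statement. Thus $\Pi$ commutes with $\fs\ft_\ell\fs^{-1}=\fu_\ell^{-1}$. Being diagonal, it also commutes with $\ft_\ell$, and these two elements generate $G_\ell$.
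\end{proof}

\begin{cor}\label{defect}
Let $X$ be a simple object.
\begin{enumerate}
\item If $\ell\nmid c_X$, then $G_\ell$ fixes $e_X$. In this case $\ell$ divides neither the order of $\theta_X$ nor the order of $\theta_Y$ for any $Y$ with $\chi_X(Y)\ne0$.
\item If $c_X>1$ is a power of a prime $p$, then $X$ lies in the $p$-block of $\one$, and $p\mid c_Y$ whenever $\chi_X(Y)\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The product $\langle\chi_{X'},\chi_X\rangle$ vanishes for $X'\ne X$ and is an $\ell$-adic unit for $X'=X$. So $\{X\}$ is a block, and the lines through $e_X$ and $\fs e_X$ are stable under the normal subgroup $G_\ell$. The $\one$-coordinate of $\fs e_X$ is non-zero, so $\ft_\ell$ fixes $\fs e_X$. Since $G_\ell$ is the normal closure of $\ft_\ell$, it fixes $\fs e_X$, and hence also $e_X$.

(b) By (a), $\fs e_X=\fs_pe_X$. So the support of $\chi_X$, which contains $\one$, lies in the $p$-block of $X$. An object $Y$ with $p\nmid c_Y$ is different from $\one$ and alone in its block.
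\end{proof}

In the next lemma, the \emph{$q'$-part} of a root of unity is its component of order prime to $q$.

\begin{lemma}\label{count}
Let $\ell\nmid q$ be a prime divisor of $D$. There is a set $\Theta_\ell$ of $\ell-1$ non-trivial twists of $\ell$-power order with the following properties.
\begin{enumerate}
\item Each $\eta\in\Theta_\ell\cup\{1\}$ is the $q'$-part of at least $\kappa=\prod_{p\mid q}\frac{p+1}2$ distinct twists.
\item Let $q=p$ be prime and $\eta\in\Theta_\ell$. Then at least $2p$ simple objects have a twist with $q'$-part $\eta$. There are at least $6p$ if a braided autoequivalence permutes these objects in cycles of length $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No coordinate of $\fs e_\one$ vanishes, so $G_\ell$ acts non-trivially on the $G$-module generated by $e_\one$. Choose an irreducible summand $\bigotimes_p\pi_p$ of this module with $\pi_\ell$ non-trivial. The projection of $e_\one$ to it is non-zero. So each $\pi_p$ contains a non-zero $\ft_p$-fixed vector on which $\fh_a\in G_p$ acts by $(\frac aq)$.

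The eigenvalues of $\ft_p$ on $\pi_p$ therefore include $1$, and they are stable under $\zeta\mapsto\zeta^{a^2}$ for $p\nmid a$. If $p\mid q$, then $\pi_p$ is non-trivial, so there are at least $(p+1)/2$ of them. On $\pi_\ell$, either some eigenvalue has order at least $\ell^2$, giving at least $\ell(\ell-1)/2$ non-trivial eigenvalues, or $\pi_\ell$ factors through $\SL(\F_\ell)$. In the latter case it is the Steinberg representation, and all $\ell$-th roots of unity occur. Let $\Theta_\ell$ consist of $\ell-1$ non-trivial eigenvalues on $\pi_\ell$. Every product of eigenvalues, one from each $\pi_p$, is a twist, and (a) follows.

(b) For $\zeta$ of $p$-power order, let $n(\zeta)$ be the number of simple objects with twist $\zeta\eta$, and let $w(\zeta)$ be the sum of the squares of their dimensions. Then $n(\zeta)\equiv w(\zeta)\pmod 8$. Moreover $n(\zeta)$ is a multiple of $2$, or of $6$ under the extra hypothesis. If $n(\zeta)\ne0$ for some $\zeta$ of order at least $p^2$, then this holds for at least $p(p-1)/2\ge p$ values of $\zeta$, and we are done.

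Otherwise let $y=\sum d_Xe_X$, summed over the objects in question. This is the image of $\tau\fs e_\one$ under a projection commuting with $G_p$. So $\fu_p$ fixes $y$, and $\fh_a\in G_p$ acts on $y$ by $(\frac ap)$. For $p\nmid a$ we have $\ft^a=\fu^{1/a}\fh_a\fs^{-1}\fu^{1/a}$ in $G_p$, whence
\[
\sum_\zeta w(\zeta)\zeta^a=\langle\ft_p^ay,y\rangle=\Big(\frac ap\Big)\langle\fs_p^{-1}y,y\rangle .
\]
Summing over $a=1,\dots,p-1$ gives $\sum_\zeta w(\zeta)=p\,w(1)$. By Galois symmetry $w(\zeta_p^a)$ depends only on $(\frac ap)$. So $w(\zeta_p^a)+w(\zeta_p^b)=2w(1)>0$ for every residue $a$ and non-residue $b$. Hence $n(\zeta_p^a)+n(\zeta_p^b)$ is a positive multiple of $4$, respectively of $12$. The total is at least $2+4\cdot\frac{p-1}2=2p$, respectively $6p$.
\end{proof}

\section{Simple objects of codegree $p^2$}\label{sec:small}

We begin with a standard computation in the principal series. Estimates of this kind were applied to modular data, for a different purpose, in \cite{Sch}.

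\begin{lemma}\label{sl2}
In a unitary representation of $\SL(\F_p)$, let $P$ and $Q$ be the orthogonal projections onto the vectors fixed by $\ft$ and by the upper triangular subgroup, respectively.
\begin{enumerate}
\item If $\ft w=\zeta w$ with $\zeta\ne1$, then $\|P\fs w\|^2\le\frac2p\|w\|^2$ and $\|Q\fs w\|^2\le\frac{p+1}{p^2}\|w\|^2$.
\item If $\ft w=w$, then $\|(P-Q)\fs w\|^2=\frac1p\|w-Qw\|^2$. On the image of $Q$, the operator $Q\fs$ is self-adjoint with eigenvalues in $\{1,-1/p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible representation with $P\ne0$ embeds in one induced from a character of the upper triangular subgroup, so it suffices to treat the latter. It has an orthonormal basis $\{b_y:y\in\F_p\cup\{\infty\}\}$ with $\ft b_y=b_{y+1}$. Up to signs, $\fs$ exchanges $b_0$ and $b_\infty$, and $\fs b_y=\psi(y)b_{-1/y}$ for $y\in\F_p^\times$, where $\psi$ is a character of $\F_p^\times$. If $\psi=1$, the signs are trivial and $Q=P$. Otherwise $Q=0$.

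Put $f_\zeta=p^{-1/2}\sum_{y\in\F_p}\zeta^{-y}b_y$. The image of $P$ has the basis $b_\infty,f_1$, and for $\zeta\ne1$ the $\zeta$-eigenspace of $\ft$ is spanned by $f_\zeta$. We have $|\langle\fs f_\zeta,b_\infty\rangle|^2=1/p$. For $\zeta\ne1$, the product $\langle\fs f_\zeta,f_1\rangle$ is a Gauss sum divided by $p$. Its squared modulus is $1/p$ if $\psi\ne1$, and $1/p^2$ if $\psi=1$. This proves (a).

On the image of $P$, the matrix of $P\fs$ has off-diagonal entries $\pm p^{-1/2}$. Its diagonal is $(0,0)$ if $\psi\ne1$, and $(0,1-1/p)$ if $\psi=1$. This proves (b).
\end{proof}

\begin{lemma}\label{periods}
Suppose that $x=\chi_X$ takes irrational values in $\Z[\zeta_p]$ on an orbit $O$, with mean $x_0$. Then $\sum_O|x-x_0|^2\ge p/2$. If the values are real, this sum is at least $p$. If they are not, then $\sum_O(\operatorname{Im}x)^2\ge p/2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be one of the values and $K=\Q(\alpha)$, of degree $e\ge2$. The Gaussian periods $\eta_1,\dots,\eta_e$ form an integral basis of $K$, and $\operatorname{Tr}(\eta_i\overline{\eta_j})=p\delta_{ij}-(p-1)/e$. Write $\alpha=\sum a_i\eta_i$, and let $\bar a$ be the mean of the $a_i$, which are not all equal. Then
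\[
\operatorname{Tr}|\alpha-x_0|^2=p\sum_i(a_i-\bar a)^2\ge p(1-1/e)\ge p/2 .
\]
Real values are taken at least twice on $O$, at $Y$ and $Y^*$. If $\alpha$ is not real, the coefficients of $\alpha-\overline\alpha$ add up to zero, so $\operatorname{Tr}|\alpha-\overline\alpha|^2\ge2p$.
\end{proof}

For the rest of this section $\cC$ is non-trivial and perfect, $p$ is a prime, and $\cE_p$ is the set of simple objects of codegree $p^2$. Let $X\in\cE_p$. Then $X\neq\one$, $q=1$ and $\tau=\delta pd_X$ with $\delta=\pm1$, so $\fs e_X=\delta\chi_X/p$. By Corollary~\ref{defect}, the twists of $X$ and of every $Y$ in the support of $\chi_X$ have $p$-power order. Moreover $p^2\mid c_Y$ for these $Y$, so that
\begin{equation}\label{divides}
\chi_X(Y)\ne0\quad\Longrightarrow\quad d_Y\mid d_X .
\end{equation}
Equation \eqref{twist} now reads
\begin{equation}\label{twist2}
\sum_Y\theta_Y^nd_Y\chi_X(Y)=\delta\,p\,d_X\,\theta_X^{-1/n}\qquad(p\nmid n).
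\end{equation}

\begin{lemma}\label{level}
If $X\in\cE_p$, then $e_X$ is fixed by the kernel of $G\to\SL(\F_p)$. In particular $\theta_X^p=1$ and $\chi_X$ takes values in $\Z[\zeta_p]$.
\end{lemma}

\begin{proof}
Put $x=\chi_X$. Suppose that its support contains an orbit $O$ whose twists have order at least $p^2$. Then $|O|\ge p(p-1)$. As $\|x\|^2=p^2$, inequality \eqref{amgm} shows that $O$ is unique, that its twists have order exactly $p^2$, and that
\[
\sum_{Y\notin O}|x(Y)|\le\sum_{Y\notin O}|x(Y)|^2\le p .
\]
If $\theta_X^p=1$, average \eqref{twist2} over $n=1+pj$ for $0\le j<p$. The terms in $O$ cancel. By \eqref{divides} and $d_\one<d_X$ we get $pd_X\le\sum_{Y\notin O}d_Y|x(Y)|<pd_X$, which is absurd.

So $\theta_X$ has order at least $p^2$, and $|\Gamma X|\ge p(p-1)$. The average of the orthogonal vectors $\chi_{X'}$, for $X'\in\Gamma X$, then has squared norm at most $1+\frac1{p-1}$. Writing $t_{O'}\in\Z$ for the sum of $x$ over an orbit $O'$, this says that
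\[
\sum_{O'\ne\{\one\}}\frac{t_{O'}^2}{|O'|}\le\frac1{p-1}.
\]
The orbits in the support other than $O$ have size at most $p-1$. Hence at most one orbit $O'\ne\{\one\}$ has $t_{O'}\ne0$. Now \eqref{orth} reads $1+t_{O'}d_Y=0$ with $Y\in O'$, contradicting perfectness.

Therefore $\ft^p$ fixes $\fs e_X$, that is, $\fu^p$ fixes $e_X$. Since $e_X$ is an eigenvector of $\ft$, it is by \eqref{iwahori} an eigenvector of each $\fh_a\in G_p$ with $a\equiv1\pmod p$. These elements permute the basis, so they fix $e_X$. Then $\theta_X^{(1+p)^2}=\theta_X$, and so $\theta_X^p=1$. Together with Corollary~\ref{defect}(a), this proves the lemma.
\end{proof}

\begin{pro}\label{small}
Let $\cC$ be non-trivial and perfect.
\begin{enumerate}
\item The sets $\cE_3$ and $\cE_5$ are empty.
\item For $p\in\{7,11,13\}$, at most four objects of $\cE_p$ have a given non-trivial twist.
\item We have $|\cE_7|\le16$, and at most four objects of $\cE_7$ have trivial twist.
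\end{enumerate}
\end{pro}

\begin{proof}
Let $p\le13$. We apply Lemma~\ref{sl2} to the subspace of $V$ fixed by the kernel of $G\to\SL(\F_p)$. There $P$ is restriction to the set $I$ of simple objects with trivial twist, and $Q$ is $P$ followed by averaging over $\Gamma$.

For $X\in\cE_p$ put $v_X=Q\chi_X$. This is a rational vector with $v_X(\one)=1$. By Corollary~\ref{defect}(b),
\begin{equation}\label{cong}
\chi_X(Y)\equiv d_Y\pmod{1-\zeta_p}\qquad\text{for all }Y.
\end{equation}
Fix $X\in\cE_p$, and write $x=\chi_X$ and $v=v_X$. Summing \eqref{twist2} over $n=1,\dots,p-1$ and adding \eqref{orth} gives
\begin{equation}\label{key}
\sum_{Y\in I}d_Yx(Y)=\begin{cases}-\delta\,d_X&\text{if }\theta_X\ne1,\\ \delta(p-1)d_X&\text{if }\theta_X=1.\end{cases}
\end{equation}

\smallskip
\textbf{Case $\theta_X=\zeta\ne1$.} Applying Lemma~\ref{sl2}(a) to $(e_X\pm e_{X^*})/2$ gives
\[
\sum_I(\operatorname{Re}x)^2\le p,\qquad\sum_I(\operatorname{Im}x)^2\le p .
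\]
Let $X_1,\dots,X_m$ represent the dual pairs in $\cE_p$ with twist $\zeta$. Applying the lemma to $\sum a_i(e_{X_i}+e_{X_i^*})/2$ gives
\begin{equation}\label{gram}
\Big\|\sum_ia_iv_{X_i}\Big\|^2\le\frac{p+1}2\sum_ia_i^2\qquad(a_i\in\mathbb R).
\end{equation}
Since $x(\one)=1$, Lemma~\ref{periods} shows that $x$ is irrational on at most two orbits in $I$.

We claim that $x(Y)\in\Z\setminus\{0\}$ for some $Y\in I\setminus\{\one\}$. If not, \eqref{key} has the form $1+t_1d_1+t_2d_2=\pm d_X$. Here $t_1,t_2\in\Z$ are the sums of $x$ over the irrational orbits, and the dimensions $d_1,d_2$ divide $d_X$. Both terms must be present and non-zero, since otherwise some non-unit object has dimension $1$. It follows that $d_1$ and $d_2$ are coprime. The two orbits have at most $2p$ elements in total by \eqref{amgm}, and $\|v\|^2-1\le(p-1)/2$. So $|t_1|+|t_2|<p$ by Cauchy-Schwarz. Then
\[
d_1d_2\le d_X\le1+12\max(d_1,d_2),
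\]
contradicting $d_1,d_2\ge15$. This proves the claim.

The objects $\one,Y,Y^*$ give $\|v\|^2\ge3$. Equality would turn \eqref{key} into $1\pm2d_Y=\pm d_X$, which is impossible by \eqref{divides}. Hence $3<\|v\|^2\le(p+1)/2$, and so $p\ge7$.

Next, all the $v_{X_i}$ are equal. Indeed, suppose that $v_{X_i}(Y)\ne v_{X_j}(Y)$, and let $e\le p-1$ be the degree of $\chi_{X_i}(Y)-\chi_{X_j}(Y)$ over $\Q$. By \eqref{cong} the trace of this number is a non-zero multiple of $p$. So $|v_{X_i}-v_{X_j}|\ge p/e$ on the orbit of $Y$, which has at least $e$ elements. Then $\|v_{X_i}-v_{X_j}\|^2\ge p^2/e>p+1$, contradicting \eqref{gram}.

Taking all $a_i=1$ in \eqref{gram} now gives $3m<(p+1)/2$. Thus $m\le2$, and $m=1$ if $p=7$. This proves (b), and shows that at most $12$ objects of $\cE_7$ have non-trivial twist.

\smallskip
\textbf{Case $\theta_X=1$ and $p\le7$.} Put $e=|\Gamma X|$. The action of $\Gamma$ on this orbit factors through $\F_p^\times$, and $-1$ moves $X$. So $e=2$ if $p=3$, $e=4$ if $p=5$, and $e\in\{2,6\}$ if $p=7$.

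By Lemma~\ref{sl2}(b), $\sum_I|x-v|^2=p(1-1/e)<p$. So $x$ is irrational on at most one orbit in $I$, by Lemma~\ref{periods}. Reduce \eqref{key} modulo $d_X$. By \eqref{divides}, the congruence $1+td_Y\equiv0\pmod{d_X}$ is impossible for $t\in\Z$ and $Y\ne\one$ in the support of $x$. Hence there is $Y_0\in I\setminus\{\one\}$ with $d_{Y_0}\ne d_X$ and $k=x(Y_0)\in\Z\setminus\{0\}$.

Let $\cE\subseteq\cE_p\cap I$ be a union of orbits. Put $u=\sum_{X'\in\cE}e_{X'}$ and $h=pu-pQ\fs u$, a real vector. By Lemma~\ref{sl2}(b), $h/(p+1)$ is an orthogonal projection of $u$, so $\|h\|^2=(p+1)\langle h,u\rangle$. Outside $\cE$ we have $h=-\delta\sum_{X'\in\cE}v_{X'}$. Therefore
\begin{equation}\label{stein}
\sum_{Y\notin\cE}\Big(\sum_{X'\in\cE}v_{X'}(Y)\Big)^2=\sum_{Y\in\cE}h(Y)\big(p+1-h(Y)\big)\le\frac{(p+1)^2}4|\cE| .
\end{equation}
For $\cE=\Gamma X$, the objects $\one,Y_0,Y_0^*$ give $1+2k^2\le(p+1)^2/(4e)$. This forces $p=7$, $e=2$ and $k=\pm1$, which completes the proof of (a).

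Let $X'\in\cE_7\cap I$. Its orbit also has size $2$, so $2v_{X'}(Y_0)$ is an integer. It is congruent to $2k$ modulo $7$ by \eqref{cong}, and it has modulus at most $3$ by \eqref{stein} for $\Gamma X'$. So $v_{X'}(Y_0)=k$. Taking $\cE=\cE_7\cap I$ in \eqref{stein}, we obtain $3|\cE|^2\le16|\cE|$. As $|\cE|$ is even, it is at most $4$, and (c) follows.
\end{proof}

\section{Perfect MTCs}\label{sec:perfect}

By Corollary~\ref{defect}(a), every prime dividing the order of $\theta_X$ divides $c_X$. We use this and Lemma~\ref{known} freely.

\begin{theorem}\label{perfect}
A non-trivial perfect odd-dimensional MTC has rank at least $81$.
\end{theorem}

\begin{proof}
We argue according to the square-free part $q$ of $D$. Recall that $r\equiv q\pmod8$.

\smallskip
\textbf{Case $q=1$.} By Proposition~\ref{small}, at most $16$ objects have codegree $49$, and all others have codegree at least $81$. Choose a prime $\ell\notin\{3,7\}$ dividing $D$. At least $2(\ell-1)$ objects have their twist in $\Theta_\ell$. Their codegrees are at least $225$ if $\ell=5$, and at least $121$ if $\ell\ge11$. In either case they contribute more than $5$ to \eqref{egypt} with $M=81$. Hence $r>81-16\cdot\frac{32}{49}+5>73$, and so $r\ge81$.

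\smallskip
\textbf{Case $q\ge5$ prime.} Let $\ell_1,\ell_2$ be two other primes dividing $D$. By Lemma~\ref{count}(b), $r\ge1+2q(\ell_1+\ell_2-2)\ge81$.

\smallskip
\textbf{Case $q$ composite.} Since $r\ge q$, we may assume that $q$ has exactly two prime factors. Let $\ell$ be a third prime dividing $D$. By Lemma~\ref{count}(a) there are at least $\ell\kappa$ twists, so $r\ge2\ell\kappa-1$. This is at least $81$ unless $(q,\ell)$ is $(21,5)$ or $(35,3)$. In the first case $r\ge79$, hence $r\ge85$. In the second, at least $48$ objects have a twist of order divisible by $3$, and so have codegree at least $315$. Then \eqref{egypt} with $M=35$ gives $r>77$, hence $r\ge83$.

\smallskip
\textbf{Case $q=3$.} Suppose that $r\le75$. If $c_X=3$, the support of $\chi_X$ has the form $\{\one,Y,Y^*\}$ by \eqref{amgm}, and \eqref{orth} gives $d_Y=1$. So all codegrees are at least $27$. Some $X$ has $c_X=27$, since otherwise all codegrees are at least $75$ and $c_\one>75$, which gives $r>75$.

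Each prime $\ell\ne3$ dividing $D$ gives, by Lemma~\ref{count}(b), at least $6(\ell-1)$ objects of codegree at least $3\ell^2$. In \eqref{egypt} with $M=27$, two such primes and the unit contribute more than
\[
24\cdot\tfrac{16}{25}+36\cdot\tfrac{40}{49}+0.99>45.7 .
\]
The whole sum is $r-27\le48$, and each further object of codegree greater than $27$ contributes at least $0.64$. So the further objects of this kind form at most one pair $Y,Y^*$.

The twists in the support of $\chi_X$ have $3$-power order. Hence this support consists of $\one$, objects of dimension $d_X$, and possibly $Y,Y^*$. By \eqref{orth}, the pair must occur and $1+td_Y\equiv0\pmod{d_X}$ for an integer $t$. But every prime other than $3$ that divides $D=27d_X^2$ divides $d_X$. So $d_Y$ is a power of $3$, a contradiction.
\end{proof}

A category can have larger rank than its gaugings, so we need better bounds in the presence of a symmetry.

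\begin{pro}\label{free}
Let $\cC$ be non-trivial and perfect, with $D$ a square. Suppose that a braided autoequivalence permutes the non-unit simple objects in cycles of length $p$. Then $r>193$ if $p=3$, $r>241$ if $p=5$, and $r>169$ if $p=7$.
\end{pro}

\begin{proof}
The autoequivalence and duality divide the non-unit simple objects into \emph{classes} of size $2p$, on which twists and dimensions are constant. Hence $p\nmid D$. By Lemma~\ref{count}, the number of classes is at least $\sum_{\ell\mid D}(\ell-1)$. By Proposition~\ref{small}, no object has codegree $9$, $25$ or $49$, and no object with non-trivial twist has codegree $121$ or $169$.

\smallskip
\textbf{Case $p=7$.} There are at least $2+4+10$ classes, so $r\ge225$.

\smallskip
\textbf{Case $p=3$.} Every object with non-trivial twist has codegree at least $289$. We have
\[
\sum_X\frac{1-\theta_X}{c_X}=1-\frac\tau D=1\pm\frac1{\sqrt D}.
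\]
The mean of the conjugates of a root of unity of order prime to $6$ is at least $-1/4$. Averaging over $\Gamma$ therefore gives $\frac54\cdot\frac r{289}\ge1-\frac1{385}$, so $r>230$.

\smallskip
\textbf{Case $p=5$.} Suppose that there are at most $24$ classes. Then the primes dividing $D$ are $3,\ell_1,\ell_2$, where $(\ell_1,\ell_2)$ is one of $(7,11)$, $(7,13)$, $(7,17)$, $(11,13)$. All codegrees are at least $81$. At least $\ell_i-1$ classes have their twist in $\Theta_{\ell_i}$. Their codegrees are at least $9\ell_i^2$ if $\ell_i\le13$, and at least $289$ if $\ell_i=17$.

Let $\Sigma=\sum_{X\ne\one}1/c_X$, so that $0.9999<\Sigma=1-1/D<1$. For the last three pairs $(\ell_1,\ell_2)$, the sum $\Sigma$ is at most, respectively,
\[
\tfrac{60}{441}+\tfrac{120}{1521}+\tfrac{60}{81},\qquad\tfrac{60}{441}+\tfrac{160}{289}+\tfrac{20}{81},\qquad\tfrac{100}{1089}+\tfrac{120}{1521}+\tfrac{20}{81}.
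\]
All three are below $0.96$. So the primes are $3,7,11$. Since $\frac{60}{441}+\frac{100}{1089}+\frac{80}{121}<0.9$, some $X$ has $c_X=81$.

By \eqref{orth}, for each $\ell\in\{7,11\}$ the support of $\chi_X$ contains an object $Y_\ell\ne\one$ of dimension prime to $\ell$. By Corollary~\ref{defect}, its twist has $3$-power order and $9\ell^2\mid c_{Y_\ell}$. The objects $Y_7$ and $Y_{11}$ lie in different classes, because their dimensions are not powers of $3$.

We thus have seven classes of codegree at least $441$, eleven of codegree at least $1089$, and at most six more, of codegree at least $81$. If all these bounds are attained, then
\[
\Sigma=\tfrac{70}{441}+\tfrac{110}{1089}+\tfrac{60}{81}=1.00048\ldots>1 .
\]
Otherwise, since codegrees are odd squares, $\Sigma$ is smaller than this by at least $\frac{10}{33^2}-\frac{10}{35^2}>0.001$. Both alternatives contradict $0.9999<\Sigma<1$.
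\end{proof}

\section{Application: odd-dimensional MTCs of rank less than 81}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cC$ be non-pointed with $r\le79$. By Theorem~\ref{perfect}, $\cG(\cC_\ad)$ is non-trivial. A subgroup of prime order $p$ exhibits $\cC$ as a $\Z_p$-gauging of an MTC $\cC_0$, of rank $r_0$ and dimension $D_0$. Let $g$ generate $\Z_p$, and let $f$ be the number of simple objects of $\cC_0$ that it fixes. By Lemma~\ref{prime} and \eqref{fmod}, we have $q=f$ and $r\equiv f\pmod 8$, and the possibilities are as follows.
\[
\begin{array}{c|ccccccc}
(p,f)&(3,1)&(5,1)&(7,1)&(3,3)&(3,5)&(3,7)&(5,3)\\ \hline
r_0\le&193&241&169&147&101&55&3
\end{array}
\]
An MTC with rank $3$ and $q=3$ has all codegrees equal to $3$, so it is pointed. In the case $(5,3)$ this would give $r=D=75$, making $\cC$ pointed. So $f>1$ implies $p=3$.

\emph{If $f\in\{3,5\}$, then $D_0$ has at most two prime divisors.} To see this, let $\ell>f$ be a prime dividing $D_0$. The $f-1$ non-unit fixed objects form a union of Galois orbits, so none has a twist of order divisible by $\ell$. Lemma~\ref{count}(b) gives $r_0\ge6f\sum(\ell-1)$, summed over these primes $\ell$. Since $r_0<180$, there is at most one such prime if $f=3$, and none if $f=5$.

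\medskip
We now show that $\cC_0$ is pointed. Suppose that it is not.

If $\cG((\cC_0)_\ad)$ is trivial, then $\cC_0$ is the product of a pointed factor and a perfect factor of rank at least $81$. As $r_0<243$, the pointed factor is trivial. So $\cC_0$ is perfect, and $f\le5$. This contradicts Proposition~\ref{free} if $f=1$, and Lemma~\ref{known} if $f\in\{3,5\}$.

So we can choose a minimal non-trivial $g$-stable subgroup $A$ of $\cG((\cC_0)_\ad)$. It generates a Tannakian subcategory, and it is an elementary abelian $\ell$-group, for some prime $\ell$, on which $g$ acts irreducibly. Let $\cC_1$ be the MTC obtained from $\cC_0$ by de-equivariantizing this subcategory and taking the trivial component. The objects of $\cC$ lying over $A$ form a Tannakian subcategory $\Rep(H)$ with $|H|=p|A|$, and $\cC$ is an $H$-gauging of $\cC_1$.

\smallskip
\textbf{Case 1: $A$ is not cyclic.} By Section~\ref{sec:gauge}, each non-trivial component of the $\widehat A$-grading of $\cC_0$ has rank a positive multiple of $\ell$. So $r_0\ge|A|+\ell(|A|-1)$, which forces $|A|<81$. By irreducibility $|A|=25$ and $p=3$. Then $r_0\ge145$, so $q\in\{1,3\}$.

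A non-trivial component of rank $5$ would be a single $A$-orbit of objects of codegree $125$, giving $q=5$. So these components all have rank at least $10$, and $r_0\ge265$, a contradiction.

\smallskip
\textbf{Case 2: $A\cong\Z_\ell$ and $g$ acts non-trivially on it.} Here $\ell\equiv1\pmod{2p}$, and $\cC_0$ is a $\Z_\ell$-gauging of $\cC_1$. Let $f_1$ be the number of simple objects of $\cC_1$ fixed by $\Z_\ell$. From $\ell^2f_1\le r_0$ and \eqref{fmod} we get $f_1=f\in\{1,3\}$. If $f=3$, then $\ell=7$, $r_0=147$ and $\cC_1$ has rank $3$. So $D_0=147$ and $\cC_0$ is pointed, contrary to our assumption.

Thus $f=1$, the category $\cC_1$ is non-trivial, and $(p,\ell)$ is $(3,7)$, $(3,13)$ or $(5,11)$. The group $H$ is non-abelian of order $p\ell$. It acts freely on the non-unit simple objects of $\cC_1$: the subgroup $\Z_\ell$ does, and $g$ permutes its orbits freely. A non-abelian group of order $p\ell$ is not a Frobenius complement, so $\cG(\cC_1)$ is trivial.

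Hence $\dim(\cC_1)$ is a square with at least three prime divisors, all different from $p$ and $\ell$. By Lemma~\ref{count}, $\cC_1$ has at least $26$, $20$ or $20$ non-trivial twists, respectively. But $H$ and duality have only $(r_0-\ell^2)/(2p)$ orbits on its non-unit simple objects. This number is at most $24$, $4$ or $12$, respectively, a contradiction.

\smallskip
\textbf{Case 3: $A\cong\Z_\ell$ and $g$ fixes it.} Then $\ell\le f$, so $p=3$, and $H$ is abelian of order $3\ell$. Let $H_0$ be the kernel of $H\to\Z_3$, and let $h\in H\setminus H_0$. By Lemma~\ref{prime}, the simple objects of $\cC$ of degree $h$ have codegree $9f$. Their squared dimensions add up to $D/(3\ell)$, so there are $3f/\ell$ of them. This number is a multiple of the order of $h$.

If $\ell\ne3$, choosing $h$ of order $3\ell$ gives $\ell^2\mid f$, which is impossible. So $\ell=3$, and the order of $h$ divides $f$. Hence $f=3$ and $H\cong\Z_3\times\Z_3$.

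For $h\notin H_0$, the three simple objects of $\cC$ of degree $h$ form one $\widehat H$-orbit. So $H$ is transitive on the simple objects of $\cC_H$ of degree $h$, and $f(h)$ divides $9$. By \eqref{fmod}, $f(h)=3$. Thus $h$ fixes exactly three simple objects $\one,Y,Y^*$ of $\cC_1$. They are fixed by all of $H$, which is abelian of odd order.

For a generator $h_0$ of $H_0$ it follows that $f(h_0)\equiv3\pmod3$. We also have $f(h_0)\equiv3\pmod8$ and $9f(h_0)\le r_0\le147$, so $f(h_0)=3$. Therefore $H$ acts freely on all the other simple objects of $\cC_1$.

The dimension of $\cC_1$ has at most two prime divisors, so $\cG(\cC_1)$ is non-trivial. The subgroup of elements of order prime to $3$ cannot contain $Y$, as its $H$-fixed subgroup would then have order $3$. So the non-cyclic group $H$ acts freely on its non-trivial elements, and this subgroup is trivial. If the $3$-group $\cG(\cC_1)$ had order at least $9$, it would have an $H$-stable subgroup of order $9$. The group $H$ would act on it through a group of order at most $3$, and some $h\ne1$ would fix nine objects. Hence $\cG(\cC_1)=\{\one,Y,Y^*\}$.

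It follows that $\dim(\cC_1)\equiv3\pmod9$. So $(\cC_1)_\pt$ is not contained in its centralizer, and it splits off as a modular factor. The other factor is perfect and solvable, hence trivial. Then $D_0=r_0=27$, and $\cC_0$ is pointed, a contradiction.

\medskip
We have shown that $\cC_0$ is pointed. Thus $\cC$ is a $\Z_p$-equivariantization of a $\Z_p$-extension of a pointed braided category, and it is solvable \cite[Proposition 4.5]{ENO2}.

By Lemma~\ref{prime}, the simple objects of non-trivial degree have a common dimension $d$, and $r_0=D_0=fd^2$. Here $d>1$ is odd, because $\cC$ is not pointed, and $fd^2\equiv f\pmod p$. The bounds on $r_0$ leave
\[
\begin{array}{c|cccc}
(p,f)&(3,1)&(5,1)&(7,1)&(3,3)\\ \hline
d&5,\,7,\,11,\,13&9,\,11&13&3,\,5,\,7
\end{array}
\]
The category $\cC$ has $pf$ invertible objects, $f(d^2-1)/p$ further objects of dimension $p$, and $p(p-1)f$ further objects of dimension $d$. These are the ten rows of the theorem.

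It remains to realize them. A pointed MTC of odd dimension is given by a symmetric bicharacter on a finite abelian group, with trivial associator, so its isometries act strictly. The remaining obstruction to gauging a cyclic group lies in $H^4(\Z_p,\mathbb C^\times)=0$ \cite{ENO3,CGPW}. It is therefore enough to find a metric group of order $fd^2$ with an isometry of order $p$ that has $f$ fixed points.

For $f=1$, take a rotation of order $p$ of the hyperbolic plane over $\F_d$ if $p\mid d-1$, and of the anisotropic plane if $p\mid d+1$, composing the quadratic form with a non-trivial additive character. For $f=3$ and $d\in\{5,7\}$, add a metric group of order $3$ with trivial action. For $f=d=3$, permute cyclically the coordinates of $\F_3^3$, with the form $x^2+y^2+z^2$.
\end{proof}

\end{document}
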